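\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\newcommand{\Dp}{\mathcal{D}_{\mathrm{poly}}}
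\newcommand{\Tp}{\mathcal{T}_{\mathrm{poly}}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\dH}{d_{\mathscr{H}}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hkr}{hkr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Hochschild complexes of dg manifolds and Lie pairs]{Hochschild complexes of dg manifolds and Lie pairs: brace structures and formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Xiang and Xu identified the Hochschild cohomology of the dg manifold $F[1]$ of an integrable distribution $F$ with the cohomology of transversal polydifferential operators. They expected this identification to preserve Gerstenhaber brackets even when $F$ has no integrable complement. We prove this on the level of cochains and for all Lie pairs. The identification comes from quasi-isomorphisms of brace algebras, and it intertwines the two Kontsevich formality morphisms up to homotopy. More generally, we show that the Hochschild complex of any dg Lie algebroid pulls back along \'etale morphisms, compatibly with the brace structure and with formality. Applications are given to singular foliations and to derived manifolds.
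\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{dg manifold} is a $\mathbb{Z}$-graded manifold $\cM$ whose algebra of functions carries a differential $Q$. The direct sum of its spaces of polydifferential operators is the Hochschild complex $\Dp(\cM)$. This complex is a brace algebra. In particular its shift is a dg Lie algebra, and its cohomology is a Gerstenhaber algebra. Extending Kontsevich's theorem \cite{Kon}, Liao, Sti\'enon and Xu \cite{LSX,LSXcalc} constructed an $L_\infty$ quasi-isomorphism to $\Dp(\cM)[1]$ from the dg Lie algebra $\Tp(\cM)[1]$ of polyvector fields. It induces $\hkr\circ\Td^{1/2}$ on cohomology.

Let $\K$ be $\mathbb{R}$ or $\mathbb{C}$, and let $F\subseteq T_\K M$ be an integrable distribution with normal bundle $B$. The leafwise forms $\Omega_F$ are the functions on a dg manifold $F[1]$. Building on work of Vitagliano \cite{Vit}, Chen, Xiang and Xu \cite{CXX} obtained a canonical quasi-isomorphism
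\[
\Phi_\natural\colon \Dp(F[1])\longrightarrow \Omega_F(\Dp(B))
\]
onto the complex of transversal polydifferential operators. They showed that, on cohomology, it matches the maps $\hkr\circ\Td^{1/2}$ of the two sides. They also showed that it preserves the brackets on cohomology if $F$ is \emph{perfect}, meaning that $F$ has an integrable complement. For general $F$ the target has no evident bracket, but Bandiera, Sti\'enon and Xu \cite{BSX} gave it an $L_\infty$ structure by homotopy transfer from a Fedosov dg Lie algebroid $\cF$. Whether $\Phi_\natural$ preserves the resulting Gerstenhaber bracket is left open in \cite{CXX}.

We answer this question on the level of cochains, and for every \emph{Lie pair} $(L,A)$, that is, every inclusion $A\subseteq L$ of Lie algebroids over a manifold $M$. Put $B=L/A$. The tangent bundle of $F[1]$ is replaced by the pullback $\pi^!L$ of $L$ along $\pi\colon A[1]\to M$. This dg Lie algebroid was studied by Sti\'enon, Vitagliano and Xu \cite{SVX}, who treated its differential operators in one argument, and by Liao \cite{Liao}. For $(L,A)=(T_\K M,F)$ it is $T_{F[1]}$.

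\begin{Thm}[Theorem~\ref{thm:pair}]\label{A}
For every Lie pair $(L,A)$ there is a commutative diagram of quasi-isomorphisms
\[
\begin{tikzcd}
\Dp(\pi^!L)\ar[r,"\tau"]\ar[dr,"\Phi_\natural"'] & \widetilde{\cD}\ar[d] & \Dp(\cF)\ar[l,"\lambda"']\ar[dl,"\sigma"]\\
& \Omega_A(\Dp(B)) &
\end{tikzcd}
\]
in which $\tau$ and $\lambda$ are strict morphisms of brace algebras and $\sigma$ is the projection of \cite{BSX}. Consequently $\Phi_\natural$ induces an isomorphism of Gerstenhaber algebras, and it is the linear part of an $L_\infty$ quasi-isomorphism $\Phi_\infty$.
\end{Thm}

The proof does not use the contraction of \cite{CXX}. It gives a homotopy inverse of $\Phi_\natural$ that comes from a morphism of dg coalgebras, together with a homotopy that preserves the number of arguments. It follows that the cohomology of $\Dp(\pi^!L)$ is unchanged if the direct sum is replaced by the direct product (Corollary~\ref{cor:product}).

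Theorem~\ref{A} holds for polyvector fields as well. The next result lifts the main commutative square of \cite{CXX} from cohomology groups to $L_\infty$ algebras.

\begin{Thm}[Theorem~\ref{thm:square}]\label{B}
For every Lie pair, the square of $L_\infty$ quasi-isomorphisms
\[
\begin{tikzcd}[column sep=large]
\Tp(\pi^!L)[1]\ar[r,"\cK_{\pi^!L}"]\ar[d,"\Phi_\infty"'] & \Dp(\pi^!L)[1]\ar[d,"\Phi_\infty"]\\
\Omega_A(\Tp(B))[1]\ar[r,"\cK_{L/A}"] & \Omega_A(\Dp(B))[1]
\end{tikzcd}
\]
commutes up to homotopy.
\end{Thm}

Here $\cK_{L/A}$ is the formality morphism of the Lie pair \cite{LSXpair}. For any dg Lie algebroid $\cL$, the morphism $\cK_\cL$ is the globalization of Kontsevich's formula described in Section~\ref{sec:fedosov}. For a tangent bundle it is homotopic to that of \cite{LSX,LSXcalc}.

Both theorems reflect a general invariance property. Call a morphism $f\colon\cL\to\cL'$ of dg Lie algebroids, over possibly different dg manifolds, \emph{\'etale} if $\Gamma(\cL)\to\Gamma(f^*\cL')$ is a homotopy equivalence of dg modules. No restriction is placed on the degrees of the coordinates.

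\begin{Thm}[Theorem~\ref{thm:etale}]\label{C}
An \'etale morphism $f\colon\cL\to\cL'$ gives rise to morphisms
\[
f^\sharp\colon\Dp(\cL')\to\Dp(\cL),\qquad f^\sharp\colon\Tp(\cL')\to\Tp(\cL)
\]
in the homotopy categories of brace algebras and of dg Gerstenhaber algebras. They intertwine $\cK_{\cL'}$ and $\cK_\cL$ up to homotopy. Each is an isomorphism if and only if the pullback $\Tp(\cL')\to f^*\Tp(\cL')$ is a quasi-isomorphism.
\end{Thm}

\begin{Thm}[Theorem~\ref{thm:applications}]\label{D}
The brace algebra $\Dp(\cM)$ and the formality morphism of $\cM$ are, up to homotopy, invariant under weak equivalences of derived manifolds. If $\cM$ is a universal Lie $\infty$-algebroid of finite length of a singular foliation, they depend up to homotopy only on the foliation.
\end{Thm}

For derived manifolds, the invariance of Hochschild cohomology is due to Seol \cite{Seol}. For tangent bundles, the assertion about brace algebras in Theorem~\ref{C} is close to Pridham's \'etale functoriality of Hochschild complexes in derived geometry \cite{Pri1,Pri2}, which uses Hochschild complexes of diagrams. The analogue for ordinary Hochschild cochains is Keller's theorem \cite{Keller}. What Theorem~\ref{C} adds is the extension to all dg Lie algebroids and the compatibility with Kontsevich's morphism.

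Our method is to pass to bundles of formal dg manifolds, following Dolgushev \cite{Dol} and Calaque and Van den Bergh \cite{CV}. An \'etale morphism of such bundles becomes an isomorphism after both sides are multiplied by linear contractible factors. This is a relative form of Kontsevich's decomposition of an $L_\infty$ algebra into a minimal and a linear contractible part \cite{Kon}. Adding a linear factor commutes strictly with the braces and with Kontsevich's formula, and the theorems follow.

Finally, we note that formality morphisms are compared here as $L_\infty$ morphisms. Their homotopy Gerstenhaber refinements and Hochschild chains are not treated.

\section{Algebraic structures on formal bundles}

Products and completions of graded objects are formed degree by degree, and $\pm$ is a Koszul sign. A dg module is \emph{finite projective} if its underlying graded module is a direct summand of a free module of finite rank. Homotopies of dg modules are linear over the algebra in question. All graded manifolds have finite dimension, and all vector bundles have finite rank.

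By a \emph{brace algebra} we mean a homotopy G-algebra in the sense of \cite{GV}, so the structure includes the differential and the cup product. If $\mathcal{P}$ is a dg operad with an associative multiplication, then $\bigoplus_{n\geq0}\mathcal{P}(n)[-n]$ is a brace algebra, functorially in $\mathcal{P}$. We call $n$ the \emph{arity}. Homotopy categories are obtained by inverting quasi-isomorphisms.

\subsection{Two operations on formal bundles}

A \emph{base} is a commutative dg $\K$-algebra $\Omega$ with a finitely generated ideal $\Omega_+$, stable under the differential, such that $\Omega=\varprojlim\Omega/\Omega_+^k$. We write $\cR=\Omega/\Omega_+$. Morphisms of bases preserve the ideals. For a finite projective $\Omega$-module $V$, put $\Omega[[V]]=\prod_{k\geq0}S^k_\Omega V$.

\begin{definition}
A \emph{formal bundle} over $\Omega$ is a commutative dg $\Omega$-algebra $(\cO,\dd)$ with a morphism of dg $\Omega$-algebras $e\colon\cO\to\cR$, such that $\cO=\Omega[[V]]$ as a graded algebra for some finite projective $\Omega$-submodule $V$ of $I:=\ker e$. Any such $V$ is called a \emph{linear structure}. It need not be stable under $\dd$. The \emph{cotangent module} of $\cO$ is the finite projective dg $\cR$-module
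\[
\LL_\cO=I/(I^2+\Omega_+\cO).
\]
A \emph{morphism} $\phi\colon\cO'\to\cO$ is a morphism of dg $\Omega$-algebras compatible with $e$. It is \emph{\'etale} if its \emph{linear part} $\LL_{\cO'}\to\LL_\cO$ is a homotopy equivalence.
\end{definition}

Let $\cD^n(\cO)$ be the space of $\Omega$-multilinear maps $\cO^{\times n}\to\cO$ which are differential operators of bounded order in each argument. These spaces form a dg operad with multiplication. We obtain a brace algebra $\Dp(\cO)$ with differential $[\dd,-]+\dH$, where $\dH$ is the Hochschild differential. Likewise $\Tp(\cO)=S_\cO(\Der_\Omega(\cO)[-1])$ is a dg Gerstenhaber algebra, whose elements we view as multiderivations. Both objects are intrinsic. A linear structure identifies $V^\vee$ with the constant vector fields, and gives isomorphisms of graded modules
\begin{equation}\label{eq:symbols}
\cD^n(\cO)\cong\cO\otimes_\Omega(S_\Omega V^\vee)^{\otimes n},\qquad
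\Tp(\cO)\cong\cO\otimes_\Omega S_\Omega(V^\vee[-1]).
\end{equation}
Under the first one, $\dH$ is the $\cO$-linear extension of the cobar differential of the coalgebra $S_\Omega V^\vee$.

From now on $\X$ stands for either $\Dp$ or $\Tp$. A \emph{strict morphism} is a morphism of brace algebras in the first case and of dg Gerstenhaber algebras in the second.

The \emph{reduction} of $\X(\cO)$ is the complex $\Xb(\cO)=\cR\otimes_\cO\X(\cO)$. Its elements are multilinear maps from $\cO$ to $\cR$, and the projection $\sigma\colon\X(\cO)\to\Xb(\cO)$ is $\sigma(D)=e\circ D$. The reduction inherits the product but not the bracket. Precomposition with a morphism $\phi\colon\cO'\to\cO$ is a cochain map
\[
\phi_\natural\colon\Xb(\cO)\to\Xb(\cO').
\]
In general $\phi$ induces no map between $\X(\cO)$ and $\X(\cO')$. The following two operations do.

\emph{Base change.} Let $\Omega\to\Omega'$ be a morphism of bases. The completion $\cO_{\Omega'}=\Omega'[[\Omega'\otimes_\Omega V]]$ of $\Omega'\otimes_\Omega\cO$ is a formal bundle over $\Omega'$. Extending operators $\Omega'$-multilinearly and continuously gives a strict morphism
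\[
b\colon\X(\cO)\to\X(\cO_{\Omega'})=\cO_{\Omega'}\otimes_\cO\X(\cO).
\]
On reductions it induces the natural map $\Xb(\cO)\to\cR'\otimes_\cR\Xb(\cO)=\Xb(\cO_{\Omega'})$.

\emph{Stabilization.} Let $K$ be a contractible finite projective dg $\Omega$-module. Then $\cO[[K]]=\Omega[[V\oplus K]]$ is a formal bundle, with the differential that extends those of $\cO$ and $K$. Let $i\colon\cO\to\cO[[K]]$ be the inclusion, and let $r\colon\cO[[K]]\to\cO$ be the morphism which kills $K$ and satisfies $ri=\id$. Extending operators $\Omega[[K]]$-multilinearly and continuously gives a strict morphism
\[
j\colon\X(\cO)\to\X(\cO[[K]]).
\]
Since $r\circ j(D)=D\circ r^{\otimes n}$ in arity $n$, we have
\begin{equation}\label{eq:sigmaj}
\sigma j=r_\natural\sigma,\qquad i_\natural r_\natural=\id.
\end{equation}

A homotopy equivalence will be called \emph{uniform} if the map, a homotopy inverse and the homotopies all preserve arity. It then remains a homotopy equivalence when direct sums over the arity are replaced by direct products.

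\begin{lemma}\label{lem:stab}
The maps $j$, $r_\natural$ and $i_\natural$ are uniform homotopy equivalences, with $\Omega$-linear inverses and homotopies.
\end{lemma}

\begin{proof}
The differential preserves both $\cO$ and $K$. Hence its commutator with the $\cO$-linear derivation $\partial_\xi$, for $\xi\in K^\vee$, is $\partial_{d\xi}$. Therefore
\[
\cD^n(\cO[[K]])\cong\cO[[K]]\otimes_\cO\cD^n(\cO)\otimes_\Omega(S_\Omega K^\vee)^{\otimes n}
\]
as dg modules. Define the weight of a monomial as its total number of factors from $K$ and $K^\vee$. Both differentials preserve the weight, and the part of weight zero is the image of $j$.

Choose contracting homotopies of $K$ and $K^\vee$. Extend them by the Leibniz rule to an operator $H$ which acts trivially on $\cO$ and on $\cD^n(\cO)$. The commutator of $H$ with $[\dd,-]$ is the weight operator $N$. Moreover $H$ anticommutes with $\dH$, because $\dH$ is $\cO[[K]]$-linear and $H$ acts on $S_\Omega K^\vee$ by a coderivation which kills $1$. Thus $N^{-1}H$ contracts the part of positive weight and preserves arity. This proves the claim for $j$.

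In arity $n$, the reduction for $\cO[[K]]$ is the reduction for $\cO$ tensored with $(S_\Omega K^\vee)^{\otimes n}$. There $r_\natural$ and $i_\natural$ are the inclusion of, and the projection onto, the part of weight zero, so the same argument applies. For polyvector fields, replace $(S_\Omega K^\vee)^{\otimes n}$ by $S_\Omega(K^\vee[-1])$.
\end{proof}

The results of Section~\ref{sec:main} rest on the next two theorems.

\begin{theorem}\label{thm:split}
Let $\phi\colon\cO'\to\cO$ be an \'etale morphism of formal bundles over $\Omega$. There are contractible finite projective dg $\Omega$-modules $K'$ and $K$, and an isomorphism of formal bundles $\cO'[[K']]\cong\cO[[K]]$, such that $\phi$ is the composition
\[
\cO'\xrightarrow{\ i'\ }\cO'[[K']]\cong\cO[[K]]\xrightarrow{\ r\ }\cO.
\]
If the linear part of $\phi$ is a split injection of graded modules, one can take $K=0$.
\end{theorem}

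\begin{theorem}\label{thm:formal}
Each linear structure $V$ on a formal bundle $\cO$ determines an $L_\infty$ quasi-isomorphism $\cK^V\colon\Tp(\cO)[1]\to\Dp(\cO)[1]$, given by \eqref{eq:twist} below, with the following properties.
\begin{enumerate}
\item It commutes strictly with base change and with stabilization:
\[
\cK^{\Omega'\otimes V}\circ b=b\circ\cK^V,\qquad \cK^{V\oplus K}\circ j=j\circ\cK^V.
\]
\item Its homotopy class $\cK_\cO$ does not depend on $V$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:split}}

We use the formal inverse function theorem in the following form.

\begin{lemma}\label{lem:ift}
Let $P$ be a finite projective $\Omega$-module, and let $P\to I$ be an $\Omega$-linear map inducing an isomorphism $P/\Omega_+P\cong\LL_\cO$. Then $\Omega[[P]]\to\cO$ is an isomorphism. In particular, a morphism of formal bundles with invertible linear part is an isomorphism.
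\end{lemma}

\begin{proof}
For a linear structure $V$ we have $I^m=\prod_k\Omega_+^{m-k}S^k_\Omega V$, where $\Omega_+^l=\Omega$ for $l\leq0$. So $\cO$ is $I$-adically complete, with associated graded algebra $\gr\Omega\otimes_\cR S_\cR\LL_\cO$. The algebra $\Omega[[P]]$ has a similar description. The map of associated graded algebras is $\gr\Omega$-linear, and it sends $P/\Omega_+P$ to $\LL_\cO\oplus\Omega_+/\Omega_+^2$ with invertible first component. It is therefore an invertible affine substitution. The lemma follows by completeness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Suppose first that the linear part is a split injection. Its cokernel $C$ is finite projective and contractible. Apply Lemma~\ref{lem:lift} to the surjection $I\to\LL_\cO\to C$. We get a contractible module $K'$ lifting $C$ and a morphism of dg modules $K'\to I$. The induced morphism $\cO'[[K']]\to\cO$ has invertible linear part, so it is an isomorphism. We now treat the general case.

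\emph{Step 1 -- Reduction to a surjection.}
Choose a linear structure $V$ on $\cO$, and let $K'=V\oplus dV$ be the dg $\Omega$-module freely generated by the graded module $V$. It is contractible and finite projective. The inclusion $V\subseteq I$ extends to a morphism of dg modules $K'\to I$. Hence $\phi$ extends to a morphism
\[
q\colon\widetilde\cO:=\cO'[[K']]\longrightarrow\cO.
\]
The inclusion $V\subseteq K'$ defines a section $s_0\colon\cO\to\widetilde\cO$ of $q$, which is a morphism of graded $\Omega$-algebras. The linear part of $q$ is a surjective homotopy equivalence, so its kernel $C$ is finite projective and contractible.

\emph{Step 2 -- Linear generators of the kernel.}
The dg ideal $\mathfrak a=\ker q$ maps onto $C$. Indeed, if $x$ represents an element of $C$, then $x-s_0q(x)$ lies in $\mathfrak a$ and represents the same element. Lemma~\ref{lem:lift} gives a contractible module $K$ lifting $C$ and a morphism of dg modules $K\to\mathfrak a$. By Lemma~\ref{lem:ift}, $s_0(V)\oplus K$ is a linear structure on $\widetilde\cO$. Thus $\widetilde\cO=s_0(\cO)[[K]]$ as a graded algebra, $\mathfrak a$ is the ideal generated by $K$, and $\dd K\subseteq K$.

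\emph{Step 3 -- A section compatible with the differentials.}
Let $h$ be a contracting homotopy of $K$. Let $\kappa$ be the continuous derivation of $\widetilde\cO$ which equals $h$ on $K$ and vanishes on $s_0(\cO)$. Then $E=[\dd,\kappa]$ is an $\Omega$-linear derivation of degree zero which commutes with $\dd$. It is the identity on $K$. Its image lies in $\mathfrak a$, because the image of $\kappa$ does and $\dd\mathfrak a\subseteq\mathfrak a$. Hence $E$ acts on $\mathfrak a^k/\mathfrak a^{k+1}$ as multiplication by $k$. By completeness $E$ is bijective on $\mathfrak a$, and so
\[
\widetilde\cO=\ker E\oplus\mathfrak a.
\]
Now $\ker E$ is a dg $\Omega$-subalgebra which $q$ maps isomorphically onto $\cO$. The inverse of this isomorphism and the inclusion of $K$ define a morphism $\cO[[K]]\to\widetilde\cO$ with invertible linear part. It is an isomorphism by Lemma~\ref{lem:ift}, and it identifies $r$ with $q$.
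\end{proof}

\subsection{Proof of Theorem~\ref{thm:formal}}

\subsubsection{Kontsevich's formula}
We first recall the local formality theorem; see \cite[Sections~6 and~7]{Kon}, and \cite[Appendix]{CF} for graded variables. Ignore $\dd$ for the moment, and suppose that $V$ is free. There is an $\Omega$-multilinear $L_\infty$ morphism
\[
\sU=(\sU_n)_{n\geq1}\colon(\Tp(\cO)[1],0)\longrightarrow(\Dp(\cO)[1],\dH)
\]
with these properties.
\begin{itemize}
\item[(K1)] $\sU_1=\hkr$, and this map identifies $\Tp(\cO)$ with the cohomology of $\dH$.
\item[(K2)] On polyvector fields of arities $p_1,\dots,p_n$, the value of $\sU_n$ has arity $\sum_l p_l+2-2n$.
\item[(K3)] For $n\geq2$, $\sU_n$ vanishes if all its arguments are vector fields, or if one argument is a linear vector field.
\end{itemize}
Each $\sU_n$ is a universal real linear combination of operators attached to graphs. Such an operator contracts the indices of the polyvector fields with partial derivatives of their coefficients and of the function arguments. Property (K3) comes from the vanishing of the relevant weights.

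The graph operators make sense for every finite projective $V$. They commute with base change and with the action of any connection on $V$. They also commute with the extension of operators from $\Omega[[V]]$ to $\Omega[[V\oplus W]]$, since an extended polyvector field has no indices in the direction of $W$. Taking $V\oplus W$ free, we see that the $L_\infty$ relations and (K1)--(K3) hold for every finite projective $V$.

\subsubsection{Twisting}
Choose a connection on $V$, that is, a continuous derivation $\nabla$ of $\cO$ of degree one which extends the differential of $\Omega$ and preserves $V$. It exists because $V$ is projective. Then $\omega=\dd-\nabla$ is a vector field, $\nabla^2$ is a linear vector field, and
\begin{equation}\label{eq:MC}
\nabla^2+[\nabla,\omega]+\tfrac12[\omega,\omega]=0.
\end{equation}
Following \cite{Dol}, define
\begin{equation}\label{eq:twist}
\cK^V_n(\gamma_1,\dots,\gamma_n)=\sum_{k\geq0}\frac1{k!}\,\sU_{k+n}(\omega,\dots,\omega,\gamma_1,\dots,\gamma_n).
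\end{equation}
The sum is finite by (K2). It does not depend on $\nabla$ by (K3), since two connections differ by a linear vector field.

Equip $\Tp(\cO)[1]$ and $\Dp(\cO)[1]$ with the derivations $[\nabla,-]$ and $[\nabla,-]+\dH$. They become curved Lie algebras with curvature $\nabla^2$. The morphism $\sU$ commutes with $\nabla$, we have $\sU_1(\nabla^2)=\nabla^2$, and the higher $\sU_n$ vanish on $\nabla^2$. So $\sU$ is an $L_\infty$ morphism of these curved Lie algebras. By (K3) it sends the Maurer--Cartan element $\omega$ of \eqref{eq:MC} to $\omega$. Its twist by $\omega$ is $\cK^V$. Thus $\cK^V$ is an $L_\infty$ morphism for the differentials $[\dd,-]$ and $[\dd,-]+\dH$.

To see that $\cK^V_1$ is a quasi-isomorphism, filter $\Tp(\cO)$ by arity $\leq p$. Filter $\Dp(\cO)$ by the subcomplexes $F_p$ spanned by all operators of arity $<p$ and the $\dH$-closed operators of arity $p$. By (K2), $\cK^V_1-\hkr$ lowers arity, so $\cK^V_1$ is filtered. The projection of $F_p/F_{p-1}$ onto the $\dH$-cohomology in arity $p$ has acyclic kernel, namely the cone of an isomorphism. By (K1), $\cK^V_1$ is therefore a quasi-isomorphism on the graded pieces. Both filtrations are exhaustive and bounded below, so $\cK^V_1$ is a quasi-isomorphism.

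For a base change, use the induced connection; then $\omega$ is replaced by $b(\omega)$. For a stabilization, use the sum of $\nabla$ and the differential of $K$; then $\omega$ is replaced by $j(\omega)$. Since $\sU$ commutes with $b$ and $j$, this proves (1).

\subsubsection{Change of linear structure}
Let $V_0$ and $V_1$ be linear structures. By projectivity there is an $\Omega$-linear map $g\colon V_0\to V_1$ lifting the identity of $\LL_\cO$. It is bijective because $\Omega$ is complete. Let $\Omega'$ be the $\Omega_+$-adic completion of $\Omega[t,dt]$, so that
\[
\cO_{\Omega'}=\varprojlim\,(\cO/I^k)[t,dt].
\]
By Lemma~\ref{lem:ift}, the elements $(1-t)v+t\,g(v)$ with $v\in V_0$ span a linear structure $V'$ on $\cO_{\Omega'}$. Base change along the evaluations at $t=0$ and $t=1$ gives back $\cO$, with the linear structures $V_0$ and $V_1$. Denote the corresponding strict morphisms by $b_0,b_1\colon\X(\cO_{\Omega'})\to\X(\cO)$.

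Integration in $t$ shows that $\cO\to\cO_{\Omega'}$ is a homotopy equivalence of dg $\cO$-modules. Hence $b\colon\X(\cO)\to\X(\cO_{\Omega'})$ is a quasi-isomorphism. Since $b_0b=b_1b=\id$, the maps $b_0$ and $b_1$ agree in the homotopy category. By (1),
\[
\cK^{V_0}=b_0\,\cK^{V'}\,b,\qquad \cK^{V_1}=b_1\,\cK^{V'}\,b.
\]
This proves (2), and completes the proof of Theorem~\ref{thm:formal}. For ordinary manifolds, compare \cite{DolErr}.\qed

\section{Hochschild complexes of Lie pairs and dg Lie algebroids}\label{sec:main}

We now attach formal bundles to dg Lie algebroids and to Lie pairs, and deduce the theorems of the introduction.

\subsection{The formal bundle of a dg Lie algebroid}\label{sec:fedosov}

Let $\cL$ be a dg Lie algebroid over $(\cM,Q)$, and put $\cR=C^\infty(\cM,\K)$. Thus $\Gamma(\cL)$ is a finite projective dg $\cR$-module whose bracket and anchor are cochain maps. The tensor powers over $\cR$ of the enveloping algebra $\cU(\cL)$ form a dg operad with multiplication $1\otimes1$. For $v$ of arity $m$, the composition is
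\begin{equation}\label{eq:operad}
(u_1\otimes\dots\otimes u_n)\circ_k v=\pm\,u_1\otimes\dots\otimes(\Delta^{m-1}u_k)\cdot v\otimes\dots\otimes u_n.
\end{equation}
The associated brace algebra is $\Dp(\cL)$, and $\Tp(\cL)=\Gamma(S(\cL[-1]))$. For $\cL=T_\cM$ we write $\Dp(\cM)$ and $\Tp(\cM)$.

For a dg $\cL$-module $E$, let
\[
\Omega_\cL(E)=\prod_{p\geq0}\Gamma\big(S^p(\cL^\vee[-1])\big)\otimes_\cR E.
\]
Its differential is the sum of the Chevalley--Eilenberg differential $d_\cL$ and the internal differential. The algebra $\Omega_\cL=\Omega_\cL(\cR)$ is a base, with $\Omega_+$ the ideal of forms with $p\geq1$.

Let $\cC$ be a coalgebra in dg $\cL$-modules. Assume that $\cC\cong S_\cR P$ as a graded $\cR$-coalgebra, with $P$ finite projective and with $1\in\cC$ closed. Then $\Omega_\cL(\cC^\vee)$ is a formal bundle over $\Omega_\cL$, where $e$ evaluates the component with $p=0$ at $1$. Its cotangent module is $P^\vee$. The reduction of $\cD^n$ is $\cC^{\otimes n}$, and that of $\Tp$ is $S_\cR(P[-1])$.

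By the Poincar\'e--Birkhoff--Witt theorem this applies to $\cC=\cU(\cL)$, with $\cL$ acting by left multiplication. We obtain a formal bundle
\[
\cO_\cL=\Omega_\cL(\cU(\cL)^\vee),\qquad\text{with}\quad \Xb(\cO_\cL)=\X(\cL).
\]
For ordinary Lie algebroids, the next statement is the jet resolution used in \cite{CV}.

\begin{proposition}\label{prop:tau}
There is a canonical strict morphism $\tau\colon\X(\cL)\to\X(\cO_\cL)$ with $\sigma\tau=\id$. It is a uniform homotopy equivalence.
\end{proposition}

\begin{proof}
Write $\cO=\cO_\cL$ and $\Omega=\Omega_\cL$. The formula $(\tau(u)\varphi)(v)=\pm\varphi(vu)$ defines a second action of $\cU(\cL)$ on $\cU(\cL)^\vee$, which commutes with the first. So $\cU(\cL)$ acts on $\cO$ by $\Omega$-linear operators, compatibly with the differentials. Sections of $\cL$ act by derivations. A function $a\in\cR$ acts as multiplication by its jet $\beta(a)\colon v\mapsto\pm v(a)$. The map $\beta\colon\cR\to\cO$ is a morphism of dg algebras, and $e\beta=\id$.

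Set
\[
\tau(u_1\otimes\dots\otimes u_n)(\varphi_1,\dots,\varphi_n)=\pm(\tau(u_1)\varphi_1)\cdots(\tau(u_n)\varphi_n),
\]
and define $\tau$ multiplicatively on polyvector fields. By the Leibniz rule, $\tau$ carries \eqref{eq:operad} to the composition of operators. Hence $\tau$ is strict. Evaluation at $1$ gives $\sigma\tau=\id$.

Regard $\cO$ as an $\cR$-algebra through $\beta$. The map $\cO\otimes_\cR\Gamma(\cL)\to\Der_\Omega(\cO)$ of finite projective $\cO$-modules is the identity modulo $I$, so it is bijective. Passing to symbols, we find that $\tau$ induces an isomorphism of complexes
\[
\cO\otimes_\cR\X(\cL)\cong\X(\cO).
\]
It remains to show that $\beta$ is a homotopy equivalence of dg $\cR$-modules.

The associated graded algebra of $\cO$ is $S_\cR(I/I^2)$. A $\beta$-linear splitting of $I\to I/I^2$ therefore exhibits $\cO$ as a formal bundle over the base $\cR$ with zero ideal. Its cotangent module is
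\[
I/I^2=\Gamma(\cL^\vee)\oplus\Gamma(\cL^\vee[-1]).
\]
If $\varphi(1)=0$, then $(d_\cL\varphi)(l)(1)=\pm\varphi(l)$ for $l\in\Gamma(\cL)$. Thus $I/I^2$ is the cone of an isomorphism, and it is contractible. Theorem~\ref{thm:split}, applied to $\beta$, gives $\cO\cong\cR[[K]]$ with $K$ contractible. Lemma~\ref{lem:stab} in arity zero finishes the proof.
\end{proof}

We define the \emph{formality morphism} of $\cL$, as a homotopy class of $L_\infty$ quasi-isomorphisms, by
\[
\cK_\cL=\tau^{-1}\circ\cK_{\cO_\cL}\circ\tau\colon\Tp(\cL)[1]\longrightarrow\Dp(\cL)[1].
\]

Suppose that the differential of $\cL$ is \emph{inner}. This means that it equals $[s,-]$ for a section $s$ of degree one with anchor $Q$ and $[s,s]=0$. On forms with values in a graded $\cL$-module, the contraction $\iota_s$ has degree zero. The Cartan formulas give $[\iota_s,d_\cL]=L_s$ and $[\iota_s,L_s]=0$, where $L_s$ is the action of $s$. Hence
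\begin{equation}\label{eq:kalkman}
\exp(\iota_s)\circ d_\cL=(d_\cL+L_s)\circ\exp(\iota_s)
\end{equation}
on forms with bounded $p$. This is the conjugation used by Kalkman in equivariant cohomology \cite{Kal}.

\begin{remark}\label{rem:LSX}
For $\cL=T_\cM$, the class $\cK_\cL$ is that of the morphism of \cite{LSX,LSXcalc}. Indeed, a torsion-free connection identifies $\cU(\cL)^\vee$ with $\Gamma(\widehat ST^\vee_\cM)$, and $d_\cL$ with the Fedosov differential \cite{LS}. In those papers $\sU$ is twisted with respect to the differential $d_\cL+\tau(Q)$, on forms with bounded $p$. Our differential is $d_\cL+L_Q+\tau(Q)$. By \eqref{eq:kalkman} with $s=Q$, the map $\exp(\iota_Q)$ intertwines the two. It acts on the form coefficients only, so it commutes with $\sU$ and fixes the image of $\tau$.
\end{remark}

\subsection{Isomorphisms of Gerstenhaber algebras for Lie pairs}

Let $(L,A)$ be a Lie pair over $M$. Put $R=C^\infty(M,\K)$ and $B=L/A$, and let $\Omega_L$ and $\Omega_A$ be the Chevalley--Eilenberg algebras.

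\subsubsection{The transversal complexes}
The quotient $\cD(B)=\cU(L)/\cU(L)\Gamma(A)$ is a coalgebra in $L$-modules, and $\Gamma(A)$ kills its element $\bar1$. The transversal complexes $\Omega_A(\X(B))$ are the Chevalley--Eilenberg complexes of $A$ with coefficients in
\[
\Tp(B)=\bigoplus_n\Gamma(\wedge^nB)[-n]\qquad\text{and}\qquad
\Dp(B)=\Big(\bigoplus_n\cD(B)^{\otimes_Rn}[-n],\ \dH\Big).
\]

Regard $\Omega_L$ as a base, with $\Omega_+$ the kernel of the restriction $\Omega_L\to\Omega_A$. The Chevalley--Eilenberg algebra
\[
\cO_{L/A}=\Omega_L\otimes_R\cD(B)^\vee,\qquad e(\alpha\otimes\varphi)=\varphi(\bar1)\,\alpha|_A,
\]
is a formal bundle over $\Omega_L$, and $\Xb(\cO_{L/A})=\Omega_A(\X(B))$. We need the following known facts.

\begin{enumerate}
\item[(a)] A splitting of $L\to B$ and a torsion-free $L$-connection on $B$ give a coalgebra isomorphism $\Gamma(SB)\cong\cD(B)$, hence a linear structure $V$ on $\cO_{L/A}$. This identifies $\cO_{L/A}$ with the dg algebra of functions on the Fedosov dg manifold $L[1]\oplus B$ \cite{SX}. The Fedosov dg Lie algebroid $\cF$ is its vertical tangent bundle, so $\X(\cF)=\X(\cO_{L/A})$.
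\item[(b)] The map $\sigma\colon\X(\cO_{L/A})\to\Omega_A(\X(B))$ is the projection of a contraction. The $L_\infty$ structure on $\Omega_A(\X(B))[1]$, and the Gerstenhaber bracket on its cohomology, are defined by transfer along this contraction \cite{BSX}. In particular $\sigma$ induces an isomorphism of Gerstenhaber algebras, and it is the linear part of an $L_\infty$ quasi-isomorphism $\sigma_\infty$.
\item[(c)] The formality morphism $\cK_{L/A}$ of \cite{LSXpair} is the transfer of $\cK^V$. Its homotopy class is $\sigma_\infty\circ\cK_{\cO_{L/A}}\circ\sigma_\infty^{-1}$.
\end{enumerate}

\subsubsection{The pullback dg Lie algebroid}
A section of $\pi^!L$ is a pair $(X,v)$, where $X\in\Der(\Omega_A)$ and $v\in\Omega_A\otimes_R\Gamma(L)$, such that $X|_R$ is the anchor of $v$. The second component defines a morphism of graded Lie algebroids $p\colon\pi^!L\to L$. The differential of $\pi^!L$ is inner \cite{SVX,Liao}, with
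\[
s=\Big(d_A,\ \sum_k\alpha^k\otimes a_k\Big),
\]
where $(a_k)$ and $(\alpha^k)$ are dual local frames of $A$ and $A^\vee$.

The pullback $\cC=\Omega_A\otimes_R\cD(B)$ of $\cD(B)$ along $p$ is a $\pi^!L$-module:
\[
\Big(X,\sum_k\xi_k\otimes l_k\Big)\cdot(\eta\otimes c)=X(\eta)\otimes c+\sum_k\xi_k\eta\otimes l_kc.
\]
The section $s$ acts as the Chevalley--Eilenberg differential of $\cC$. So $\cC$ is a coalgebra in dg $\pi^!L$-modules, and $1\otimes\bar1$ is closed and group-like. Therefore
\[
\Phi_\natural\colon\cU(\pi^!L)\to\cC,\qquad u\mapsto u\cdot(1\otimes\bar1),
\]
is a morphism of coalgebras in dg $\pi^!L$-modules. On primitive elements it is the projection $\Gamma(\pi^!L)\to\Omega_A\otimes_R\Gamma(B)$. Extending multiplicatively, we obtain cochain maps
\[
\Phi_\natural\colon\X(\pi^!L)\to\Omega_A(\X(B)).
\]
For $L=T_\K M$ they restrict an operator to functions on $M$ and then pass to the quotient by $A$. So they are the maps denoted by $\Phi_\natural$ and $\Phi$ in \cite{CXX}.

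\subsubsection{Proof of Theorems~\ref{A} and~\ref{B}}

\begin{theorem}\label{thm:pair}
Let $(L,A)$ be a Lie pair, let $\cL=\pi^!L$, and let $\X$ be $\Dp$ or $\Tp$.
\begin{enumerate}
\item The map $\Phi_\natural$ is a uniform homotopy equivalence. It has a right inverse induced by a morphism of dg coalgebras $\cC\to\cU(\cL)$.
\item There is a commutative diagram of quasi-isomorphisms
\[
\begin{tikzcd}
\X(\cL)\ar[r,"\tau"]\ar[dr,"\Phi_\natural"'] & \X(\cO_\cL)\ar[d,"\Sigma"] & \X(\cO_{L/A})\ar[l,"\lambda"']\ar[dl,"\sigma"]\\
& \Omega_A(\X(B)) &
\end{tikzcd}
\]
in which $\tau$ and $\lambda$ are strict.
\item The map $\Phi_\natural$ induces an isomorphism of Gerstenhaber algebras on cohomology. It is the linear part of an $L_\infty$ quasi-isomorphism $\Phi_\infty$ in the homotopy class $\sigma_\infty\lambda^{-1}\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
We compare both $\cO_{L/A}$ and $\cO_\cL$ with the formal bundle $\cO'=\Omega_\cL(\cC^\vee)$ over $\Omega_\cL$. Note that $\Xb(\cO')=\Omega_A(\X(B))$.

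\emph{Step 1 -- $\cO'$ is a base change of $\cO_{L/A}$.}
The pullback $p^*$ intertwines the Chevalley--Eilenberg differentials of $L$ and $\cL$. The internal differential of $\cO'$ is $L_s$, because those of $\cL$ and $\cC$ are given by the action of $s$. By \eqref{eq:kalkman},
\[
\exp(\iota_s)\circ p^*\colon\cO_{L/A}\to\cO'
\]
is a morphism of dg algebras. It sends $\alpha\in\Gamma(L^\vee)$ to $p^*\alpha+\alpha|_A$. So it restricts to a morphism of bases $\Omega_L\to\Omega_\cL$ which induces the identity of $\Omega_A$. On $\cD(B)^\vee$ it is the natural inclusion into $\cC^\vee$. Hence it identifies $\cO'$ with the base change of $\cO_{L/A}$. We obtain a strict morphism $b\colon\X(\cO_{L/A})\to\X(\cO')$ with $\sigma b=\sigma$.

\emph{Step 2 -- $\cO_\cL$ is a stabilization of $\cO'$.}
The transpose of $\Phi_\natural\colon\cU(\cL)\to\cC$ defines a morphism $\phi\colon\cO'\to\cO_\cL$ with $\phi_\natural=\Phi_\natural$. Its linear part is the transpose of the surjection $\Gamma(\cL)\to\Omega_A\otimes_R\Gamma(B)$, whose kernel is $\Gamma(\pi^!A)$.

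For $a\in\Gamma(A)$ we have
\[
[s,(\iota_a,0)]=([d_A,\iota_a],\,1\otimes a).
\]
Thus the sections $(\iota_{a_k},0)$ and their differentials form a local frame of $\pi^!A$. In other words, $\Gamma(\pi^!A)$ is the dg module freely generated by the graded module of vertical vector fields, and so it is contractible. The linear part of $\phi$ is therefore a split injection with contractible cokernel.

By Theorem~\ref{thm:split} we may identify $\cO_\cL$ with $\cO'[[K']]$ in such a way that $\phi=i$. Then $\Phi_\natural=i_\natural$, and (1) follows from Lemma~\ref{lem:stab}. The right inverse is $r_\natural$. It comes from a morphism of dg coalgebras because $r$ is a morphism of dg algebras.

\emph{Step 3 -- The diagram.}
Put $\lambda=jb$ and $\Sigma=i_\natural\sigma$. By Proposition~\ref{prop:tau} and \eqref{eq:sigmaj},
\[
\Sigma\tau=i_\natural=\Phi_\natural,\qquad \Sigma\lambda=i_\natural r_\natural\sigma b=\sigma.
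\]
Since $\tau$ and $\Phi_\natural$ are quasi-isomorphisms, so is $\Sigma$. By fact (b), so is $\lambda$. This proves (2).

On cohomology we get $\Phi_\natural=\sigma\lambda^{-1}\tau$, and each of the three factors is an isomorphism of Gerstenhaber algebras. Lemma~\ref{lem:linearpart}, applied to the class $\sigma_\infty\lambda^{-1}\tau$ and the cochain map $\Phi_\natural$, provides $\Phi_\infty$.
\end{proof}

\begin{corollary}\label{cor:product}
For every Lie pair, the inclusion of $\Dp(\pi^!L)$ into the direct product total complex $\prod_n\cU(\pi^!L)^{\otimes n}[-n]$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
The part of $\Omega_A(\Dp(B))$ of arity $n$ lies in degrees $\geq n$, so its two total complexes coincide. By Theorem~\ref{thm:pair}(1), $\Phi_\natural$ is a quasi-isomorphism on both total complexes.
\end{proof}

It is pointed out in \cite{CXX} that the ordinary Hochschild cohomology of the de~Rham algebra differs from the cohomology of $\Dp(T_\K[1]M)$. By the corollary, this difference is due to cochains which are not polydifferential operators.

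\begin{theorem}\label{thm:square}
For every Lie pair, the $L_\infty$ morphisms $\Phi_\infty\circ\cK_{\pi^!L}$ and $\cK_{L/A}\circ\Phi_\infty$ are homotopic.
\end{theorem}

\begin{proof}
Keep the notation of the previous proof. The map $\lambda$ is a base change followed by a stabilization. By Theorem~\ref{thm:formal}(1), it intertwines $\cK^V$ with the morphism attached to some linear structure on $\cO_\cL$. By Theorem~\ref{thm:formal}(2), this gives $\cK_{\cO_\cL}\lambda=\lambda\cK_{\cO_{L/A}}$ in the homotopy category. Using fact (c), we obtain
\[
\Phi_\infty\cK_\cL=\sigma_\infty\lambda^{-1}\cK_{\cO_\cL}\tau
=\sigma_\infty\cK_{\cO_{L/A}}\lambda^{-1}\tau=\cK_{L/A}\Phi_\infty.\qedhere
\]
\end{proof}

For an integrable distribution, both formality morphisms induce $\hkr\circ\Td^{1/2}$ on cohomology, by Remark~\ref{rem:LSX} and \cite{LSXcalc,LSXpair}. Passing to cohomology in Theorem~\ref{thm:square} thus recovers the commutative square of \cite{CXX}.

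\subsection{\'Etale morphisms of dg Lie algebroids}

Let $f\colon\cL\to\cL'$ be a morphism of dg Lie algebroids over a morphism of dg manifolds $\cM\to\cM'$, with algebras of functions $\cR$ and $\cR'$. Thus $f$ is a bundle map whose transpose $\Omega_{\cL'}\to\Omega_\cL$ commutes with the Chevalley--Eilenberg differentials and with the internal differentials.

The pullback $f^*\cU(\cL')=\cR\otimes_{\cR'}\cU(\cL')$ is a coalgebra in dg $\cL$-modules. The formula $u\mapsto u\cdot(1\otimes1)$ defines a morphism $f_*\colon\cU(\cL)\to f^*\cU(\cL')$ of such coalgebras. We get canonical cochain maps
\[
\X(\cL')\xrightarrow{\ f^*\ }\cR\otimes_{\cR'}\X(\cL')\xleftarrow{\ f_*\ }\X(\cL).
\]
The complex in the middle carries no bracket in general.

\begin{theorem}\label{thm:etale}
Let $f$ be \'etale, and let $\X$ be $\Dp$ or $\Tp$.
\begin{enumerate}
\item The map $f_*$ is a uniform homotopy equivalence. There are a formal bundle $\widetilde\cO$ and strict morphisms
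\[
\X(\cL')\xrightarrow{\ \lambda\ }\X(\widetilde\cO)\xleftarrow{\ \mu\ }\X(\cL),
\]
where $\mu$ is a quasi-isomorphism, such that $f^\sharp:=\mu^{-1}\lambda$ induces the canonical map $(f_*)^{-1}f^*$ on cohomology.
\item In the homotopy category of dg Lie algebras, $\cK_\cL\circ f^\sharp=f^\sharp\circ\cK_{\cL'}$.
\item For either choice of $\X$, the morphism $f^\sharp$ is an isomorphism if and only if $f^*\colon\Tp(\cL')\to\cR\otimes_{\cR'}\Tp(\cL')$ is a quasi-isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
The base change of $\cO_{\cL'}$ along $\Omega_{\cL'}\to\Omega_\cL$ is $\cO'=\Omega_\cL\big((f^*\cU(\cL'))^\vee\big)$. The transpose of $f_*$ is a morphism $\phi\colon\cO'\to\cO_\cL$ with $\phi_\natural=f_*$. Its linear part is the transpose of $\Gamma(\cL)\to\Gamma(f^*\cL')$, so $\phi$ is \'etale. Theorem~\ref{thm:split} gives
\[
\widetilde\cO=\cO'[[K']]\cong\cO_\cL[[K]],\qquad\phi=r\circ i'.
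\]
Hence $f_*=i'_\natural r_\natural$ is a uniform homotopy equivalence, by Lemma~\ref{lem:stab}.

Let $j'$ and $j$ be the two stabilization maps, and put
\[
\lambda=j'b\tau,\qquad\mu=j\tau,\qquad\Sigma=i'_\natural\sigma.
\]
Then $\mu$ is a quasi-isomorphism. Proposition~\ref{prop:tau} and \eqref{eq:sigmaj} give $\Sigma\lambda=f^*$ and $\Sigma\mu=f_*$. This proves (1).

By Theorem~\ref{thm:formal}, we have $\cK_{\widetilde\cO}\lambda=\lambda\cK_{\cL'}$ and $\cK_{\widetilde\cO}\mu=\mu\cK_\cL$ in the homotopy category. This proves (2). For $\X=\Tp$, statement (3) follows from (1). For $\X=\Dp$ it then follows from (2), because $\cK_\cL$ and $\cK_{\cL'}$ are quasi-isomorphisms.
\end{proof}

\begin{remark}
A quasi-isomorphism of function algebras cannot replace the \'etale hypothesis. Let $\mathfrak g$ be the nonabelian Lie algebra of dimension two. The map $\mathfrak g[1]\to(\mathfrak g/[\mathfrak g,\mathfrak g])[1]$ is a quasi-isomorphism on functions. However, the Hochschild cohomology in degree zero is $(S\mathfrak g)^{\mathfrak g}=\K$ for the source and a polynomial ring for the target.
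\end{remark}

\subsection{Application to singular foliations and derived manifolds}

Take $\K=\mathbb{R}$. A dg manifold $\cM$ with body $M$ is a \emph{Lie $\infty$-algebroid} (of finite length) if $\cR$ lies in degrees $\geq0$. It is a \emph{derived manifold} if $\cR$ lies in degrees $\leq0$. A point of $M$ is \emph{classical} if evaluation there is a cochain map $\cR\to\mathbb{R}$. For a Lie $\infty$-algebroid every point is classical. Let $\mathfrak n\subset\cR$ be the ideal spanned by the functions of nonzero degree.

In both cases the \'etale condition can be tested pointwise. For derived manifolds, compare \cite{CJ}.

\begin{lemma}\label{lem:pointwise}
Over a Lie $\infty$-algebroid or a derived manifold, a finite projective dg module $E$ whose fibers at all classical points are acyclic is contractible.
\end{lemma}

\begin{proof}
It suffices to find an $\cR$-linear map $h$ of degree $-1$ such that $[d,h]$ is invertible, since $h[d,h]^{-1}$ is then a contracting homotopy. An endomorphism of degree zero which vanishes modulo $\mathfrak n$ is nilpotent, for degree reasons. So invertibility can be checked on the graded vector bundle $E/\mathfrak nE$ over $M$.

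For a Lie $\infty$-algebroid, $E/\mathfrak nE$ is a bounded exact complex of vector bundles. We take for $h$ a lift of a contracting homotopy of this complex.

For a derived manifold, $d$ is $C^\infty(M)$-linear, so local contracting homotopies can be glued by a partition of unity. Near a classical point, take for $h$ a lift of a contracting homotopy of the fiber. Near any other point there is a function $\xi$ with $Q\xi=1$, and we take $h=\xi$.
\end{proof}

A morphism of derived manifolds is a \emph{weak equivalence} if it is bijective on classical points and induces quasi-isomorphisms of the tangent complexes at these points.

\begin{theorem}\label{thm:applications}
Let $f\colon\cM\to\cM'$ be either
\begin{enumerate}
\item a weak equivalence of derived manifolds, or
\item a morphism of Lie $\infty$-algebroids over the identity of $M$ which induces quasi-isomorphisms of the tangent complexes at all points.
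\end{enumerate}
Then $f^\sharp\colon\Dp(\cM')\to\Dp(\cM)$ is an isomorphism in the homotopy category of brace algebras, and it is compatible with the formality morphisms.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:pointwise}, applied to the cone of $\Gamma(T_\cM)\to\Gamma(f^*T_{\cM'})$, shows that the tangent map of $f$ is \'etale. By Theorem~\ref{thm:etale}, it remains to show that $E\to\cR\otimes_{\cR'}E$ is a quasi-isomorphism for $E=\Gamma(S^n(T_{\cM'}[-1]))$ and every $n\geq0$.

In case (1), the map $\cR'\to\cR$ is a quasi-isomorphism by \cite[Theorem~4.2]{BLX}. Filter $E$ by the dg submodules generated by the elements of degree $\geq k$. This filtration is finite. Each quotient is a shift of $\cR'\otimes_{C^\infty(M')}\Gamma(W)$, for a vector bundle $W$, with differential $Q\otimes\id$. Such a dg module is a direct summand of a finite sum of shifted copies of $\cR'$. So the claim holds for the quotients, and hence for $E$.

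In case (2), filter the two sides by the powers of $\mathfrak n'$ and $\mathfrak n$. These filtrations are finite in each degree. The associated graded map is
\[
S(\mathfrak n'/\mathfrak n'^2)\otimes E/\mathfrak n'E\longrightarrow S(\mathfrak n/\mathfrak n^2)\otimes E/\mathfrak n'E,
\]
with symmetric powers and tensor products over $C^\infty(M)$. The tangent map of $f$ is a pointwise quasi-isomorphism and is the identity on $T_M$. Hence $\mathfrak n'/\mathfrak n'^2\to\mathfrak n/\mathfrak n^2$ is a homotopy equivalence of complexes of vector bundles. The associated graded map is therefore a homotopy equivalence, and the claim follows.
\end{proof}

Laurent-Gengoux, Lavau and Strobl \cite{LLS} proved that any two universal Lie $\infty$-algebroids of a singular foliation are homotopy equivalent over the identity of $M$. When both have finite length, they are thus related by a morphism as in (2). This proves the last assertion of Theorem~\ref{D}. For a regular foliation $F$, the dg manifold $F[1]$ is a universal Lie $\infty$-algebroid, and the resulting invariant is the one described by Theorem~\ref{thm:pair}.

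\appendix
\section{Two homological lemmas}

\begin{lemma}\label{lem:lift}
Let $\Omega$ be a base, let $C$ be a contractible finite projective dg $\cR$-module, and let $Y\to C$ be a surjection of dg $\Omega$-modules. Then there are a contractible finite projective dg $\Omega$-module $K$ and a morphism of dg modules $K\to Y$ which induces an isomorphism $K/\Omega_+K\cong C$.
\end{lemma}

\begin{proof}
Dg $\Omega$-modules are graded modules over the ring $\Omega[d]=\Omega\oplus\Omega d$, where $d^2=0$ and $[d,a]$ is the differential of $a$. We claim that the contractible finite projective dg modules are exactly the finitely generated projective $\Omega[d]$-modules.

The module $\Omega[d]$ is contractible and free of rank two over $\Omega$. This gives one implication. Conversely, let $P$ be finite projective with contracting homotopy $h$. A surjection of dg modules onto $P$ has an $\Omega$-linear section $g$, and then $[d,gh]$ is a section which commutes with the differentials. This proves the claim.

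The same holds over $\cR$. So $C$ is the image of an idempotent matrix of degree zero over $\cR[d]$. The ring $\Omega[d]$ is the inverse limit of the nilpotent extensions $(\Omega/\Omega_+^k)[d]$ of $\cR[d]$, so this idempotent lifts to $\Omega[d]$. Let $K$ be the image of the lift. Since $K$ is projective over $\Omega[d]$, the map $K\to C$ lifts to $Y$.
\end{proof}

Over $\K$, morphisms in the homotopy category of dg Lie algebras, or of $L_\infty$ algebras, are the homotopy classes of $L_\infty$ morphisms \cite{Hin}. The following lemma is standard; see \cite{DolErr}.

\begin{lemma}\label{lem:linearpart}
Let $G$ be an $L_\infty$ morphism, and let $g$ be a cochain map which induces the same map on cohomology as the linear part $G_1$. Then $G$ is homotopic to an $L_\infty$ morphism with linear part $g$.
\end{lemma}

\begin{proof}
Since $\K$ is a field, $g-G_1=[d,\eta]$ for a linear map $\eta$ of degree $-1$. The $L_\infty$ morphisms are the Maurer--Cartan elements of a convolution $L_\infty$ algebra, which is complete for the filtration by the number of inputs. The gauge flow of $\eta$ for unit time carries $G$ to a homotopic morphism, whose linear part is $G_1+[d,\eta]=g$.
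\end{proof}

\end{document}
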